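# A one-step proof of the MacWilliams identity for the rank metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gadouleau and Yan expressed the rank weight enumerator of a dual code by means of a noncommutative product of polynomials, the $q$-product. We prove their theorem from the definitions by summing a character over one coordinate. The resulting recursion is the one that defines the $q$-powers in the statement, so nothing remains to be solved or inverted. The proof uses no Gaussian binomial coefficients, $q$-series identities, Möbius inversion, MRD codes or association schemes.

## 1. The theorem

Let $q$ be a prime power, $m\ge1$, $F=\mathbb F_q$ and $K=\mathbb F_{q^m}$. For $u\in K^n$, let $S(u)\subseteq K$ be the $F$-span of the coordinates of $u$, and put
$$\operatorname{rk}u=\dim_F S(u),\qquad \operatorname{wt}(u)=x^{\,n-\operatorname{rk}u}\,y^{\operatorname{rk}u}.$$
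A linear code is a $K$-subspace $C\subseteq K^n$. Its dual $C^\perp$ is taken with respect to $u\cdot v=\sum_j u_jv_j$. Its rank weight enumerator is $W_C=\sum_{u\in C}\operatorname{wt}(u)$.

Let $f=\sum_i f_i(m)x^{r-i}y^i$ and $g=\sum_j g_j(m)x^{s-j}y^j$ be homogeneous polynomials whose coefficients are functions of an integer $m$. Their *$q$-product* [1] is
$$f*g=\sum_{i,j}q^{is}f_i(m)\,g_j(m-i)\,x^{r+s-i-j}y^{i+j}.\tag{1}$$
The *$q$-powers* are $f^{[0]}=1$ and $f^{[l+1]}=f^{[l]}*f$. Throughout,
$$a=x+(q^m-1)y,\qquad b=x-y.$$

**Theorem** (Gadouleau–Yan [1, Theorem 1]). *If a linear code $C\subseteq K^n$ has $A_i$ words of rank $i$, then*
$$W_{C^\perp}(x,y)=\frac1{|C|}\sum_{i=0}^nA_i\;b^{[i]}*a^{[n-i]}.\tag{2}$$

The sum is the $q$-transform denoted $\overline W_C(x+(q^m-1)y,\,x-y)$ in [1]. No relation between $m$ and $n$ is assumed. (For $\dim C=k$, the second display of that theorem misprints $1/|C|=q^{-mk}$ as $q^{m(k-n)}$. This is corrected in [2].)

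## 2. Known proofs and what is new

**Association schemes.** Delsarte [3, Theorem 3.3] first proved a MacWilliams identity for the rank metric. His identity is for matrix codes and is stated coefficient by coefficient; the coefficients are given in (7) below. They satisfy a recurrence, studied in [4], in which both matrix dimensions change.

**The proof of Gadouleau and Yan.** The proofs omitted from [1] appear in [2]. One induction counts the full-rank words of an $(r,r-1)$ maximum rank distance (MRD) code. A relation of Gabidulin and the Gaussian binomial expansions of $a^{[r]}$ and $b^{[r]}$ then give the enumerator of that code. A second induction gives the enumerator of any hyperplane. The Fourier transform of $\operatorname{wt}$ is recovered from these enumerators, and character orthogonality gives (2).

**The lattice proof.** The simplest earlier approach I know is Ravagnani's [5, 6], presented in [7, Theorem 15] and [8, Theorem 2.3]. To reach (2), it takes four steps.

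1. Relate the sizes of the shortenings of a matrix code and of its dual, and sum over subspaces of a given dimension. This gives identities between $q$-binomial moments.
2. Apply Möbius inversion in the subspace lattice, whose Möbius function comes from the $q$-binomial theorem. This gives Delsarte's formula.
3. Pass from matrix codes to $K$-linear codes by trace-dual bases.
4. Identify Delsarte's coefficients with those of $b^{[i]}*a^{[n-i]}$. Shiromoto [9, Section 3] does this with the $q$-Vandermonde identity and the $q$-binomial theorem, at the end of his polymatroid proof of (2).

**What is new.** The contribution here is the proof, which consists of character orthogonality, the single identity (5), and one induction. It reaches (2) directly, without any of steps 1–4 and without expanding a $q$-power.

Character orthogonality is used as in the classical Hamming-metric proof [10, Chapter 5]. The formula (6) for the Fourier transform is due to Gadouleau and Yan. The case $z=0$ of (5) is the familiar count by whether a new coordinate lies in the span of the old ones, which is also used in [2].

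The step I have not found in the literature is to write the character sum over that span as an average over coefficient vectors. This handles $z\ne0$ in the same line, keeps $m$ fixed, and produces exactly right $q$-multiplication by $b$.

Section 3 is the entire proof. Section 4 contains complements that it does not use.

## 3. The proof

### The $q$-product

The product (1) has identity $1$ and is associative. Indeed, if $f,g,h$ have degrees $r,s,t$, their terms of $y$-degrees $i,j,k$ contribute
$$q^{i(s+t)+jt}f_i(m)\,g_j(m-i)\,h_k(m-i-j)$$
under either bracketing.

By (1), forming $f*b$ multiplies the $i$-th term of $f$ by $q^i(x-y)$. Forming $f*a$ multiplies it by $q^i\big(x+(q^{m-i}-1)y\big)=q^i(x-y)+q^my$. Thus
$$f*b=(x-y)f(x,qy),\qquad f*a=(x-y)f(x,qy)+q^my\,f(x,y).\tag{3}$$
These formulas involve only one value of $m$, which is fixed from now on.

### Orthogonality

Fix a nontrivial character $\chi$ of $(K,+)$. For example, take $\chi(t)=\exp(2\pi\sqrt{-1}\,\ell(t)/p)$, where $p$ is the characteristic and $\ell:K\to\mathbb F_p$ is a nonzero $\mathbb F_p$-linear map. For $v\in K^n$ put
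$$\Phi_v(x,y)=\sum_{u\in K^n}\chi(u\cdot v)\operatorname{wt}(u).$$
If $u\notin C^\perp$, the linear map $v\mapsto u\cdot v$ on $C$ takes every value in $K$ equally often, so $\sum_{v\in C}\chi(u\cdot v)=0$. If $u\in C^\perp$, this sum is $|C|$. Hence
$$W_{C^\perp}=\frac1{|C|}\sum_{v\in C}\Phi_v.\tag{4}$$

### Summing over one coordinate

Write $\mathbb E_\lambda$ for the average over $\lambda\in F^n$, and $\mathbf 1_P$ for the indicator of a condition $P$.

**Lemma.** *For $n\ge0$, $v\in K^n$ and $z\in K$,*
$$\Phi_{(v,z)}(x,y)=(x-y)\,\mathbb E_\lambda\,\Phi_{v+z\lambda}(x,qy)+\mathbf 1_{z=0}\;q^my\,\Phi_v(x,y).\tag{5}$$

*Proof.* Fix $u\in K^n$. Appending a coordinate $t$ multiplies $\operatorname{wt}(u)$ by $x$ if $t\in S(u)$, and by $y$ otherwise. So
$$\sum_{t\in K}\chi(tz)\operatorname{wt}(u,t)=\operatorname{wt}(u)\Big((x-y)\sum_{t\in S(u)}\chi(tz)+y\sum_{t\in K}\chi(tz)\Big).$$
The last sum is $q^m\mathbf 1_{z=0}$. The linear map $\lambda\mapsto\sum_j\lambda_ju_j$ takes each of the $q^{\operatorname{rk}u}$ values in $S(u)$ equally often, so
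$$\sum_{t\in S(u)}\chi(tz)=q^{\operatorname{rk}u}\,\mathbb E_\lambda\,\chi(u\cdot z\lambda).$$
Multiplying $\operatorname{wt}(u)$ by $q^{\operatorname{rk}u}$ replaces $y$ by $qy$ in it. Now multiply the first display by $\chi(u\cdot v)$ and sum over $u$. ∎

### The induction

By (4), the Theorem follows once we show that
$$\Phi_v=b^{[r]}*a^{[n-r]}\qquad\text{for every }v\in K^n\text{ of rank }r.\tag{6}$$
For $n=0$ both sides are $1$. Assume (6) for length $n$, and let $w\in K^{n+1}$ have rank $r$.

*Independent coordinates ($r=n+1$).* Write $w=(v,z)$, so that $z\ne0$. Every $v+z\lambda$ has rank $n$, because its $n$ coordinates together with $z$ span $S(w)$. So every $\Phi_{v+z\lambda}$ equals $b^{[n]}$, and (5) and (3) give
$$\Phi_w=b^{[n]}*b=b^{[n+1]}.$$

*Dependent coordinates ($r\le n$).* Choose $M\in\mathrm{GL}_{n+1}(F)$ whose last column is a nontrivial linear relation among the coordinates of $w$. Then $wM=(v,0)$ with $\operatorname{rk}v=r$. We have $\Phi_w=\Phi_{wM}$, because $u\cdot(wM)=(uM^{\mathsf T})\cdot w$ and $u\mapsto uM^{\mathsf T}$ is a rank-preserving bijection. Now (5) with $z=0$, together with (3), gives
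$$\Phi_w=\big(b^{[r]}*a^{[n-r]}\big)*a=b^{[r]}*a^{[n+1-r]}.$$

This proves (6) and the Theorem. ∎

## 4. Complements

The lattice proof covers matrix codes, gives explicit coefficients, and avoids characters. The present method can do each of these too.

### 4.1 Matrix codes

Identity (2) also holds for every $F$-subspace $C$ of $m\times n$ matrices, with the dual taken under $\operatorname{Tr}(UV^{\mathsf T})$.

Regard a matrix as an $n$-tuple of columns. In Section 3, replace $K$ by $F^m$, the product $tz$ of two elements of $K$ by $t^{\mathsf T}z\in F$, and $\chi$ by a nontrivial character of $F$. Then $u\cdot v$ is the trace product. For $u\notin C^\perp$, the map $v\mapsto u\cdot v$ on $C$ takes every value in $F$ equally often, which gives (4). The rest uses only the $F$-bilinearity of $tz$ and the identity $\sum_t\chi(tz)=q^m\mathbf 1_{z=0}$, so it is unchanged.

### 4.2 Explicit coefficients

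Write ${s\brack k}$ for the Gaussian binomial coefficient. If linear operators satisfy $VU=qUV$, then
$$(U+V)^s=\sum_k{s\brack k}U^kV^{s-k}.$$
This is the Potter–Schützenberger form of the $q$-binomial theorem. It follows by induction from ${s+1\brack k}={s\brack k-1}+q^k{s\brack k}$, on multiplying on the left by $U+V$.

Let $Tf=f(x,qy)$, so that $Tx=xT$ and $Ty=qyT$ as operators. By (3), right $q$-multiplication by $b$ and by $a$ are the operators
$$R_b=xT-yT,\qquad R_a=xT+y(q^m-T)=R_b+q^my.$$
Take $V=xT$, with $U=-yT$ or $U=y(q^m-T)$, and apply $(U+V)^s$ to $1$. For every integer $m$ this gives
$$b^{[s]}=\sum_k{s\brack k}(-1)^kq^{\binom k2}x^{s-k}y^k,\qquad a^{[s]}=\sum_k{s\brack k}\prod_{h=0}^{k-1}(q^m-q^h)\;x^{s-k}y^k.$$
Let $P_j(i)$ be the coefficient of $x^{n-j}y^j$ in $b^{[i]}*a^{[n-i]}$. Substituting these expansions in (1) gives the formula of [1, Corollary 2]:
$$P_j(i)=\sum_{l=0}^j(-1)^lq^{\binom l2+l(n-i)}{i\brack l}{n-i\brack j-l}\prod_{h=0}^{j-l-1}(q^{m-l}-q^h).$$
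Taking instead $V=R_b$ and $U=q^my$ gives
$$b^{[i]}*a^{[n-i]}=R_a^{\,n-i}R_b^{\,i}\,1=\sum_k{n-i\brack k}q^{mk}y^k\,b^{[n-k]}.$$
Reading off coefficients yields Delsarte's formula:
$$P_j(i)=\sum_{k=0}^j(-1)^{j-k}q^{mk+\binom{j-k}2}{n-i\brack k}{n-k\brack j-k}.\tag{7}$$
So the two known formulas come from two ways of splitting the same operator $R_a$.

### 4.3 The same induction without characters

For $d\ge0$ and $v\in K^n$, put
$$G_d(v)=q^{m(n-d)}\,\#\{(e,Z)\in K^d\times F^{d\times n}: eZ=v\}.$$

*Replacement for (4).* Fix $Z$ and let $\kappa=\#\{e:eZ\in C\}$. The code $C+K^dZ$ has $|C|q^{md}/\kappa$ elements. Its dual $\{u\in C^\perp:Zu^{\mathsf T}=0\}$ therefore has $q^{m(n-d)}\kappa/|C|$ elements. Each $u$ satisfies $Zu^{\mathsf T}=0$ for exactly $q^{d(n-\operatorname{rk}u)}$ matrices $Z$. Summing over $Z$ gives
$$W_{C^\perp}(q^d,1)=\frac1{|C|}\sum_{v\in C}G_d(v).$$

*Replacement for (5).* Sort the solutions of $eZ=(v,z)$ by the last column of $Z$. A zero column requires $z=0$ and leaves the equation for $v$. By a change of basis of $F^d$, each of the $q^d-1$ nonzero columns gives as many solutions as $(0,\dots,0,1)^{\mathsf T}$. That column forces $e_d=z$. If the last row of $Z$ is $(-\lambda,1)$, the remaining equation is $e'Z'=v+z\lambda$, with $d-1$ in place of $d$. Hence
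$$G_d(v,z)=(q^d-1)\,q^n\,\mathbb E_\lambda\,G_{d-1}(v+z\lambda)+\mathbf 1_{z=0}\;q^m\,G_d(v),$$
where the first term is absent for $d=0$.

Since $q^nf(q^{d-1},1)=f(q^d,q)$ for $f$ homogeneous of degree $n$, this is the recursion (5) at $(x,y)=(q^d,1)$. Also $G_d=1$ in length $0$, and $Z\mapsto ZM$ shows that $G_d(vM)=G_d(v)$ for $M\in\mathrm{GL}_n(F)$. The induction of Section 3, run for all $d$ at once, gives
$$G_d(v)=\big(b^{[r]}*a^{[n-r]}\big)(q^d,1),\qquad r=\operatorname{rk}v.$$
The two sides of (2) are homogeneous of degree $n$ and agree at every point $(q^d,1)$, so they are equal.
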